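\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem*{rhpb}{Basic RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\mathrm O}
\newcommand{\out}{\mathrm{out}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\model}{\mathrm{mod}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
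\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator*{\Res}{Res}

\title[Uniform asymptotics for the focusing NNLS equation]{Uniform large-time asymptotics for the focusing nonlocal nonlinear Schr\"odinger equation with asymmetric boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\ii q_t+q_{xx}+2q^2(x,t)\bar q(-x,t)=0$ with $q\to\pm A\ee^{-2\ii A^2t}$ as $x\to\pm\infty$. Boutet de Monvel, Rybalko and Shepelsky found its large-time behavior inside open sectors of the $(x,t)$ plane, for data with a single eigenvalue, at the origin, and with restricted winding of a spectral function. We obtain a formula that allows arbitrary eigenvalues and arbitrary winding. It is uniform on the whole line, including the boundaries between the sectors; only for degenerate data must finitely many rays be excluded. The error is $\ord(t^{-1/3}(\ln t)^{4/3}+t^{-1/2+\mu})$, where $\mu<1/2$ is determined by the winding, and we prove matching lower bounds in the one-kink case. We also show that the modulus in the central sector of the earlier work always equals $A$, and that violating its spectral hypotheses leads to blow-up in several situations.
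\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
&\ii q_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad q(x,0)=q_0(x),\label{ivp-a}\\
&q(x,t)\to\pm A\ee^{-2\ii A^2t},\qquad x\to\pm\infty,\label{ivp-b}
\end{align}
\end{subequations}
where $A>0$. After the scaling $q\mapsto A^{-1}q(x/A,t/A^2)$ we may take $A=1$, and we do so throughout. We write $\xi=x/(4t)$.

\subsubsection*{The NNLS equation}
Equation \eqref{ivp-a} is due to Ablowitz and Musslimani \cite{AM}, and the inverse scattering transform for \eqref{ivp-b} to Ablowitz, Luo and Musslimani \cite{ALM}. On odd functions, \eqref{ivp} reduces to the finite density problem for the defocusing NLS equation. For other data the Lax operator is not self-adjoint. Its eigenvalues may be nonreal or multiple, and it may have spectral singularities. The function $T=1+r_1r_2$, formed from the two reflection coefficients, is complex, and its argument $\Delta$ may wind.

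\subsubsection*{Long-time asymptotics}
The closest earlier work is that of Boutet de Monvel, Rybalko and Shepelsky \cite{BRS}. They assume that $q_0$ approaches its limits exponentially fast and that
\begin{enumerate}[(H1)]
\item there are no spectral singularities, and the only eigenvalue is a simple one at $k=0$;
\item $|\Delta|<\pi$ on $(-\infty,-1)$ (this is needed only for $|\xi|>1/2$).
\end{enumerate}
They find the leading term of $q$ for $|\xi|$ in compact subsets of $(1/2,\infty)$ and of $(0,1/2)$, and for fixed $x\neq0$. Other backgrounds for the NNLS equation are studied, also under spectral hypotheses, in \cite{RS-CMP,RS-PD,RST,TLY}.

For the local defocusing equation, the sector $|\xi|<1/2$ was treated by Cuccagna and Jenkins \cite{CJ}, and the Painlev\'e layers $|x\mp2t|\le Ct^{1/3}$ by Wang and Fan \cite{WF}. Generically $T$ vanishes at the edges of the continuous spectrum. This is the mechanism behind collisionless shock regions \cite{DVZ,FWZ}, and it is the main obstacle to a uniform estimate.

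\subsubsection*{Results}
Theorem \ref{th:main} removes (H1), (H2) and exponential decay. It expresses $q$ as an explicit modulated background times a ratio of explicit finite sums. It is uniform in $x\in\R$ away from a finite set of exceptional rays. This set is empty unless there is a spectral singularity or the value of $\Delta$ at the edge of the spectrum is an odd multiple of $\pi$.

If (H1) holds and $\mu_*=\sup|\Delta|/(2\pi)<1/2$, the three asymptotic formulas of \cite{BRS} merge into one (Theorem \ref{th:kink}): for every $\mu'>\mu_*$,
\[
q(x,t)=\ee^{-2\ii t}\,\mathcal B(\xi)\tanh(x-\ii\varphi)+\ord\bigl(t^{-1/3}(\ln t)^{4/3}+t^{-1/2+\mu'}\bigr).
\]
Here $\mathcal B$ and $\varphi\in\R$ are explicit, and the estimate is uniform on $\R$ whenever the kink is nonsingular. The first error term is attained for generic data, and $\mu'$ cannot be taken below $\mu_*$. Moreover $|\mathcal B|=1$ for $|\xi|\le1/2$.

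Theorem \ref{th:blow} shows that winding beyond $\pi$, or a simple nonreal eigenvalue alone on its ray, makes the solution blow up. Near the pure step, the eigenvalue at $k=0$ is necessary for global existence, and near odd data of this kind it is also sufficient (Corollary \ref{cor:step}).

We do not describe the solution on the exceptional rays. Near $|\xi|=1/2$ we bound the decaying correction but do not compute its profile.

\subsubsection*{Methods}
We use the nonlinear steepest descent method \cite{DZ,DIZ} in its $\bar\partial$ form \cite{DMM}. The Riemann--Hilbert (RH) problem is posed through a solution of the Lax pair that is entire in the spectral parameter, in the spirit of \cite{Zh-sing,BM}. Our scalar function $\delta$ follows \cite{CJ}. Rational factors compensating the winding appear in \cite{RS-CMP}, and parametrices with a variable exponent in \cite{KKMST}.

The main new step is the analysis near $|\xi|=1/2$, which uses no special functions. After localization, the jump matrix is accretive with respect to a degenerate weight. An energy estimate compares the problem with a self-adjoint one, and the latter is controlled by a function with positive real part. Accretive symbols are a classical tool \cite{CG,Zh-RH}, and the last argument resembles Craig's treatment of reflectionless potentials \cite{Cr}.

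\subsubsection*{Organization of the paper}
Section \ref{sec:ist} sets up the basic RH problem. In Section \ref{sec:lta} we construct its solution for large $t$ and derive the theorems. The model problem at $\xi=1/2$ is analyzed in Appendix \ref{app}.

\section{Inverse scattering transform method}\label{sec:ist}

We recall the direct problem from \cite{ALM,BRS} in the uniformizing variable $z$, where
\[
k=\tfrac12(z+z^{-1}),\qquad f=\tfrac12(z-z^{-1}),\qquad\theta=2f\,(2\xi+k).
\]
The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\sigma_\pm=\frac12(\sigma_1\pm\ii\sigma_2)$. The $j$th column of a matrix $Q$ is $Q^{[j]}$.

\subsection{Direct scattering}
Put $u=\ee^{2\ii t}q$, $v(x,t)=-\bar u(-x,t)$ and $U=u\sigma_++v\sigma_-$. The Lax pair is
\begin{equation}\label{lax}
\Phi_x=(U-\ii k\sigma_3)\Phi,\qquad
\Phi_t=\bigl(2k(U-\ii k\sigma_3)+\ii\sigma_3(U_x-U^2+I)\bigr)\Phi .
\end{equation}
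We consider data such that
\begin{equation}\label{class}
q_0\text{ has bounded variation},\qquad\int_\R|x|^m\,|q_0(x)-\sgn x|\,\dd x<\infty\quad\text{for all }m\ge0 .
\end{equation}
Pure steps belong to this class. Let $Y_j=I+(-1)^j\sigma_2/z$, $X_j=(-1)^j\sigma_1-\ii k\sigma_3$ and $Y=Y_2$. The Jost matrices at $t=0$ solve
\begin{equation}\label{volt}
\Psi_j(x,z)=Y_j+\int_{(-1)^j\infty}^x\ee^{(x-y)X_j}\bigl(U(y,0)-(-1)^j\sigma_1\bigr)\Psi_j(y,z)\,\ee^{\ii(x-y)f\sigma_3}\,\dd y,\qquad j=1,2 .
\end{equation}
We write $\Psi_j(z)=\Psi_j(0,z)$.

\begin{proposition}[properties of $\Psi_j$]\label{prop:jost}
The columns $\Psi_1^{[1]},\Psi_2^{[2]}$ are analytic in $\CC^+$ and smooth in $\overline{\CC^+}\setminus\{0\}$. The same holds for $\Psi_1^{[2]},\Psi_2^{[1]}$ in $\CC^-$. In these domains all $z$-derivatives are bounded for $|z|\ge1/2$, and $\Psi_j=I+\ord(1/z)$ at infinity. Moreover,
\begin{equation}\label{sym}
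\det\Psi_j=1-z^{-2},\qquad\Psi_j(1/z)=(-1)^jz\,\Psi_j(z)\sigma_2,\qquad\Psi_2(z)=\sigma_1\overline{\Psi_1(-\bar z)}\sigma_1 .
\end{equation}
\end{proposition}

\begin{proof}
Apart from smoothness, this is \cite[Proposition 2.1]{BRS} with a different scalar normalization. The bound $\ord(1/z)$ comes from one integration by parts against $\dd q_0$, and \eqref{sym} from $\operatorname{tr}U=0$ and uniqueness for \eqref{volt}. For smoothness, note that $\ee^{xX_j}=\cos(fx)I+f^{-1}\sin(fx)X_j$. For the columns in question, the $m$th $z$-derivative of the kernel is therefore $\ord((1+|y|)^{m+1})$ when $x$ lies between $0$ and $y$ and $|z|\ge1/2$. By \eqref{class}, the Neumann series can be differentiated any number of times.
\end{proof}

\subsection{Spectral functions}
For real $z\ne0,\pm1$ write
\begin{equation}\label{scat}
\Psi_1=\Psi_2\begin{pmatrix}a_1&-b_2\\b_1&a_2\end{pmatrix},\qquad r_j=\frac{b_j}{a_j},\qquad T=1+r_1r_2=\frac1{a_1a_2}.
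\end{equation}
For $|z|>1$, the functions $a_j$ and $r_j$ are those of \cite{BRS}. The function $a_1=\det(\Psi_1^{[1]},\Psi_2^{[2]})/(1-z^{-2})$ is analytic in $\CC^+$, and
\begin{equation}\label{asym}
a_2(z)=-a_1(1/z),\qquad b_2(z)=-b_1(1/z),\qquad\overline{a_j(-\bar z)}=a_j(z).
\end{equation}
At infinity $a_j-1$ and $b_j$ are $\ord(1/z)$. The functions $(1-z^{-2})a_j$ and $(1-z^{-2})b_j$ are smooth at $\pm1$. We call the data \emph{generic} if $a_1$ has a pole at $-1$. Otherwise $a_1,a_2$ are smooth there, and so are $b_1,b_2$, by \eqref{asym} and $b_1b_2=1-a_1a_2$.

\begin{assumptions}\label{ass}
The function $q_0$ satisfies \eqref{class}, and the real zeros of $a_1$, if any, have finite order.
\end{assumptions}

The second condition is automatic if $q_0-\sgn x$ decays exponentially, because $a_1$ then continues meromorphically across $\R\setminus\{0\}$. It implies that $a_1$ has finitely many zeros in $\overline{\CC^+}$. Let $z_j$, $j\ge1$, be those in $\CC^+$, and let $m_j$ be their multiplicities. Near each $z_j$ there is an analytic function $\gamma$ such that
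\begin{equation}\label{gamma}
\bigl(\Psi_1^{[1]}-\gamma\Psi_2^{[2]}\bigr)/a_1\ \text{ is analytic},\qquad\gamma_j\coloneqq\gamma(z_j)\neq0 .
\end{equation}
One can take the ratio of corresponding nonzero components of the two columns. Hypothesis (H1) says that $z=\ii$ is the only zero of $a_1$ in $\overline{\CC^+}$ and that it is simple.

\subsection{Riemann--Hilbert problem}
Let $M_0=(\Psi_1^{[1]}/a_1,\Psi_2^{[2]})$ in $\CC^+$ and $M_0=(\Psi_2^{[1]},\Psi_1^{[2]}/a_2)$ in $\CC^-$. Then $M_0(1/z)=zM_0(z)\sigma_2$.

\begin{rhpb}
Given $(x,t)$, find a matrix $W$, entire in $k$, such that
\[
M(z)\coloneqq W(k)M_0(z)\ee^{\ii t\theta\sigma_3}\to I,\qquad z\to\infty .
\]
\end{rhpb}

Such an $M$ has the usual jump
\begin{equation}\label{jump}
M_+=M_-J,\qquad J=\begin{pmatrix}T&r_2\ee^{-2\ii t\theta}\\r_1\ee^{2\ii t\theta}&1\end{pmatrix},\qquad z\in\R .
\end{equation}
The conditions at eigenvalues and spectral singularities are contained in the analyticity of $W$. Liouville's theorem gives $\det W=1$ and uniqueness. We set
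\begin{equation}\label{rec}
u=\ii\lim_{z\to\ii\infty}zM_{12},\qquad v=-\ii\lim_{z\to\ii\infty}zM_{21},\qquad q=\ee^{-2\ii t}u .
\end{equation}
By \eqref{sym}, $\sigma_1\overline{W(-\bar k)}\sigma_1$ solves the problem at $(-x,t)$, so $v(x,t)=-\bar u(-x,t)$.

Call $q_0$ \emph{smooth} if $q_0-\tanh x$ is a Schwartz function. In this case $u-\tanh x$ solves a Schr\"odinger equation with a polynomial nonlinearity. The usual contraction and energy estimates give a Schwartz solution on a maximal interval $[0,t_*)$. It depends continuously on the data in $H^1$, and it is unbounded if $t_*<\infty$. Its Jost matrices, multiplied by $\ee^{-\ii t\theta\sigma_3}$, solve both equations \eqref{lax} \cite[Proposition 2.1]{BRS}. Hence the solution $W$ of \eqref{lax} with $W(0,0,k)=I$ solves the basic RH problem, and \eqref{rec} recovers $q$ for $t<t_*$.

The same argument applies to the solutions considered in \cite{BRS}. In all other cases, in particular after a blow-up, $q$ denotes the function \eqref{rec}, as in \cite{RS-cons}.

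\section{Long-time asymptotic analysis}\label{sec:lta}

Assumptions \ref{ass} are in force from now on. It suffices to consider $\xi\ge0$, but we allow $\xi\ge-1/4$.

\subsection{Signature table and exceptional rays}
Near each of the half-lines $\pm z>0$ we use the coordinate $\zeta=f=s+\ii y$, $|y|<1/2$. In it $k=\pm\sqrt{1+\zeta^2}$, and $z\mapsto1/z$ becomes $\zeta\mapsto-\zeta$. With $\theta'=\dd\theta/\dd\zeta$ we have, uniformly in $\xi$ and $s$,
\begin{equation}\label{sign}
\theta'(s)=4\xi\pm\frac{2(1+2s^2)}{\sqrt{1+s^2}},\qquad\Im\theta(s+\ii y)=y\theta'(s)+\ord(y^3).
\end{equation}
For $\xi>1/2$ there are two real stationary points, $z_0<-1$ and $1/z_0$, with $k_0=k(z_0)=-\frac12(\xi+\sqrt{\xi^2+2})$. Their coordinates are $\mp\zeta_0$, where $\zeta_0=\sqrt{k_0^2-1}$. For $\xi\le1/2$ we put $z_0=k_0=-1$ and $\zeta_0=0$. The set where $\theta'<0$ is $\Sigma=(-\infty,z_0)\cup(1/z_0,0)$, with the point $-1$ added if $\xi<1/2$. On the negative half-line,
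\begin{equation}\label{lower}
|\theta'(s)|\ge c\,|s^2-\zeta_0^2|/(1+|s|+\zeta_0).
\end{equation}
Each zero $z_j$ determines a ray $\xi_j$ through
\begin{equation}\label{xij}
\Im\theta(z_j)=4(\xi-\xi_j)\Im f(z_j),\qquad\xi_j=-\frac{\Im(kf)(z_j)}{2\Im f(z_j)} .
\end{equation}

For $w<-1$ let
\[
L(w)=-\ln a_1(w+\ii0)-\ln a_2(w-\ii0),\qquad\Delta(w)=\Im L(w).
\]
The logarithms vanish at $-\infty$ and are continued along the upper and the lower side of the axis, respectively. Thus $\ee^L=T$, and $L=\ord(w^{-2})$ at infinity. We put $L(w)=L(1/w)$ on $(-1,0)$ and $\Delta(-1)=\lim_{w\uparrow-1}\Delta(w)$.

The finite set $\cE$ of \emph{exceptional rays} consists of
\begin{enumerate}[(a)]
\item those $\xi>1/2$ for which $a_1(z_0)a_2(z_0)=0$;
\item the point $\xi=1/2$, if $a_1(-1)=0$ or $\Delta(-1)\in\pi+2\pi\Z$.
\end{enumerate}
Fix a closed, possibly unbounded, set $\cK\subset[-1/4,\infty)\setminus\cE$ and numbers
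\begin{equation}\label{mu}
0<\mu<\mu'<\tfrac12,\qquad\text{with }\dist(\Delta(-1),2\pi\Z)<2\pi\mu\ \text{ if }\tfrac12\in\cK .
\end{equation}
All estimates below are uniform for $\xi\in\cK$ and large $t$. For $\xi>1/2$ define the integer $n$ and the number $\alpha$ by
\[
\alpha=\frac{L(z_0)}{2\pi\ii}-n,\qquad-\mu\le\Re\alpha<1-\mu .
\]
Put $m_0=1$ if $\Re\alpha>\mu$, and $m_0=0$ otherwise. For $\xi\le1/2$ put $n=m_0=0$. The points of $\cK$ with $m_0=1$ lie in a compact subset of $(1/2,\infty)$. We shall also use
\[
\eta=\frac{\mu'-\mu}5,\qquad R=\Bigl(\frac{\ln t}t\Bigr)^{1/3},\qquad
\ell=R\Bigl(1+\frac{\min(\zeta_0,1)}R\Bigr)^{-1/2}\in[t^{-1/2},R].
\]

\subsection{Outer parametrix}
Let $P(z)$ satisfy $P(1/z)=zP(z)\sigma_2$. Then $W_P=P\ee^{-\ii t\theta\sigma_3}M_0^{-1}$ is a function of $k$. We call $P$ a \emph{parametrix} in a domain of the $k$-plane if $W_P$ is $C^1$ off the real axis and continuous in the domain, except for singularities $\ord(|k\mp1|^{-1/2})$ at $\pm1$. Its \emph{defect} is
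\[
\omega_P=(\partial_{\bar k}W_P)W_P^{-1}=(\partial_{\bar k}P)P^{-1}.
\]
We measure defects by $\|\omega\|=\|\omega\|_{L^1}+\|\omega\|_{L^\infty}$, with $\|\omega/(k-k_0)\|_{L^\infty}$ added if $m_0=1$.

\subsubsection{The scalar factor}
Define
\begin{equation}\label{delta}
\delta(z)=\Bigl(\frac{z_0z-1}{z-z_0}\Bigr)^n\exp\Bigl\{\frac1{4\pi\ii}\int_\Sigma\frac{w+z}{w-z}\,L(w)\,\frac{\dd w}w\Bigr\}.
\end{equation}
Then $\delta(1/z)=1/\delta(z)$, and $\delta_+=\delta_-T$ on $\Sigma$. Let $d=a_1\delta$ in $\CC^+$ and $d=\delta/a_2$ in $\CC^-$, so that $d(1/z)=-1/d(z)$. Near any point of $\Sigma$, including zeros and poles of the $a_j$, a branch of $\ln d$ has no jump and at most an isolated singularity of logarithmic type, which is removable. Hence $d$ is analytic and nonzero on $\Sigma$.

For $\xi>1/2$ we have $\delta\sim\delta_0(z-z_0)^\alpha$ as $z\to z_0$, with the principal branch and $\delta_0=\delta_0(\xi)\ne0$. Finally,
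\begin{equation}\label{B}
B(\xi)\coloneqq\delta(\infty)^{-2}=z_0^{-2n}\ee^{2\ii F(\xi)},\qquad
F(\xi)=\frac1{2\pi}\int_{-\infty}^{k_0}\frac{L\,\dd k}{\sqrt{k^2-1}} .
\end{equation}
Under (H1), $F$ is the function $F_\infty$ of \cite{BRS}, with one integration carried out.

\subsubsection{The triangular factor}
Fix a large integer $\nu$. A quantity is \emph{negligible} if it is $\ord(t^{C-c\nu})$, with $c,C>0$ independent of $\nu$. We extend a smooth function $g(s)$ by
\begin{equation}\label{ext}
\tilde g(s+\ii y)=\sum_{j=0}^\nu g^{(j)}(s)\frac{(\ii y)^j}{j!},\qquad
\partial_{\bar\zeta}\tilde g=g^{(\nu+1)}(s)\frac{(\ii y)^\nu}{2\,\nu!}.
\end{equation}
Up to $\ord(y^{\nu+1})$, this operation respects products and reproduces analytic functions that are smooth up to the axis. To define $\tilde b_j$, we extend $sb_j/(s+\ii)$ and multiply by $(\zeta+\ii)/\zeta$.

Let $\chi_0$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. In $\CC^+$ put $\cL=I$ outside the two strips $0<y<\ell$, and inside them
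\begin{equation}\label{lens}
\cL=I+\chi_0(y/\ell)\times\begin{cases}a_1^{-1}\tilde b_1\ee^{2\ii t\theta}\sigma_-,&\theta'(s)>0,\\ a_1\tilde b_2\ee^{-2\ii t\theta}\sigma_+,&\theta'(s)<0.\end{cases}
\end{equation}
In $\CC^-$ put $\cL(z)=\sigma_2\cL(1/z)\sigma_2$. Define
\[
P^\out=Y\delta^{\sigma_3}\cL .
\]
The derivatives of $b_j$ tend to zero at infinity, by interpolation. Thus $P^\out\to\delta(\infty)^{\sigma_3}$ as $z\to\infty$.

For $0<y<\ell/2$ we have $W_{P^\out}=Y\ee^{-\ii t\theta\sigma_3}\hat\Psi^{-1}$, where, in the two cases of \eqref{lens},
\[
\hat\Psi=\Bigl(\frac{\Psi_1^{[1]}-\tilde b_1\Psi_2^{[2]}}{a_1},\Psi_2^{[2]}\Bigr)\delta^{-\sigma_3},\qquad
\hat\Psi=\Bigl(\Psi_1^{[1]},\frac{\Psi_2^{[2]}-\tilde b_2\Psi_1^{[1]}}{a_1}\Bigr)d^{-\sigma_3}.
\]
Since $|a_1|\ge cy^C$ there, \eqref{scat} shows that these matrices extend continuously to the real axis, with values $\Psi_2\delta^{-\sigma_3}$ and $\Psi_1d^{-\sigma_3}$. Under $z\mapsto1/z$ both values are multiplied on the right by $z\sigma_2$, so the boundary values of $W_{P^\out}$ at $z$ and $1/z$ agree. Also $\det\hat\Psi=1-z^{-2}$. Hence $P^\out$ is a parametrix away from the points $k(z_j)$ and, if $\xi\ge1/2$, from $k_0$.

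Its defect is supported in $0<y<\ell$. Wherever $|\theta'(s)|\ge ct^{-\eta}$, \eqref{sign} and \eqref{ext} give
\begin{equation}\label{defout}
|\omega_{P^\out}|\le t^C\bigl(y^{\nu-C}+\mathbf 1_{\{y\ge\ell/2\}}\bigr)\ee^{-t|\theta'(s)|y}.
\end{equation}
By \eqref{sign} and \eqref{lower}, this is negligible in $L^1\cap L^\infty$.

Fix a small $c_*>0$. For $\xi\le1/2-c_*$, \eqref{defout} holds everywhere and we take $P=P^\out$. In the other two ranges we need a local parametrix.

\subsection{Modulated region $\xi\ge1/2+c_*$}\label{sec:bulk}
We recall the parabolic cylinder model \cite{DIZ,DZ}. Let $r_1,r_2,\alpha$ be complex parameters with $1+r_1r_2=\ee^{2\pi\ii\alpha}$ and $|\Re\alpha|<1$, and put
\[
\beta_1=\frac{r_1\Gamma(1-\alpha)}{\sqrt{2\pi}}\,\ee^{3\pi\ii/4-\pi\ii\alpha/2},\qquad
\beta_2=\frac{r_2\Gamma(1+\alpha)}{\sqrt{2\pi}}\,\ee^{\pi\ii/4-\pi\ii\alpha/2}.
\]
With $\mathcal D_{p,j}(\lambda)=\ee^{-\pi\ii jp/4}D_p(\ee^{\pi\ii j/4}\lambda)$, let
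\[
Z(\lambda)=\begin{pmatrix}\mathcal D_{\alpha,j}&\beta_2\mathcal D_{-\alpha-1,j+2}\\ \beta_1\mathcal D_{\alpha-1,j}&\mathcal D_{-\alpha,j+2}\end{pmatrix}\ee^{\ii\lambda^2\sigma_3/4},
\qquad j=\begin{cases}-3,&\lambda\in\CC^+,\\1,&\lambda\in\CC^-.\end{cases}
\]
Then $\det Z=1$, and $Z$ has the jump \eqref{jump} with $2t\theta$ replaced by $\lambda^2/2$. As $\lambda\to\infty$,
\begin{equation}\label{pc}
Z=\hat Z\lambda^{\alpha\sigma_3}\cL_Z,\qquad
\hat Z=\begin{pmatrix}1+\ord(\lambda^{-2})&\ord(\lambda^{-1})\\ \beta_1\lambda^{-1}+\ord(\lambda^{-3})&1+\ord(\lambda^{-2})\end{pmatrix},
\end{equation}
locally uniformly in the parameters. Here $\cL_Z=I$ except in the four sectors of opening $\pi/4$ adjacent to $\R$. Counterclockwise from the positive axis, $\cL_Z-I$ equals in these sectors
\[
r_1\ee^{\ii\lambda^2/2}\sigma_-,\qquad\frac{r_2\ee^{-\ii\lambda^2/2}}{1+r_1r_2}\sigma_+,\qquad
-\frac{r_1\ee^{\ii\lambda^2/2}}{1+r_1r_2}\sigma_-,\qquad-r_2\ee^{-\ii\lambda^2/2}\sigma_+ .
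\]
In particular $Z$ grows at most polynomially. By Cauchy's estimates, so do its derivatives in $r_1$ and $r_2$.

In the disk $|\zeta+\zeta_0|<t^{-\eta}$ around $z_0$, define a conformal coordinate $\lambda$, increasing on the real axis, by $\lambda^2=4t(\theta-\theta(z_0))$. As parameters of $Z$ we take the functions $\tilde r_1,\tilde r_2,\tilde\alpha$, where $\ee^{2\pi\ii\tilde\alpha}=1+\tilde r_1\tilde r_2$ and $\tilde\alpha(z_0)=\alpha$. The function $d_0=\delta\lambda^{-\tilde\alpha}\ee^{-\ii t\theta(z_0)}$ is continuous in the disk, and $|d_0|^2\asymp t^{-\Re\alpha}$. Put
\begin{equation}\label{ploc}
P^\loc=Y(I-m_0g\sigma_-)\,d_0^{\sigma_3}Z\,\ee^{\ii t\theta(z_0)\sigma_3},\qquad g=\frac{\beta_1}{d_0^2\lambda},
\end{equation}
and extend it by symmetry to the disk around $1/z_0$.

This matrix has the jump \eqref{jump}. So it is a parametrix, except for a pole at $z_0$ if $m_0=1$. As $z\to z_0$,
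\begin{equation}\label{c0}
(z-z_0)g\to c_0\coloneqq\beta_1(z_0)\,\delta_0^{-2}\bigl(2t\theta_{zz}(z_0)\bigr)^{\alpha-1/2}\ee^{2\ii t\theta(z_0)}.
\end{equation}
If $m_0=1$, then $T(z_0)\neq1$. Hence $r_1(z_0)\ne0$ and $|c_0|\asymp t^{\Re\alpha-1/2}$. The defect of $P^\loc$ comes only from the parameters and is $\ord(t^C|y|^{\nu-C})$, so its norm is negligible.

Consider the annulus $\frac12t^{-\eta}\le|\zeta+\zeta_0|\le t^{-\eta}$, where $|\lambda|\asymp t^{1/2-\eta}$. There $\cL$ differs negligibly from $\ee^{-\ii t\theta(z_0)\sigma_3}\cL_Z\ee^{\ii t\theta(z_0)\sigma_3}$: the coefficients agree up to $\ord(y^{\nu+1})$, and the exponentials are negligible for $|y|\ge\ell/2$. Therefore, up to a negligible term,
\[
Q\coloneqq P^\loc(P^\out)^{-1}=Y(I-m_0g\sigma_-)\,d_0^{\sigma_3}\hat Zd_0^{-\sigma_3}\,Y^{-1}.
\]
By \eqref{pc}, the matrix between $Y$ and $Y^{-1}$ has diagonal entries $1+\ord(\lambda^{-2})$ and $(12)$ entry $\ord(t^{-\Re\alpha}\lambda^{-1})$. Its $(21)$ entry is $\ord(t^{\Re\alpha}\lambda^{-1-2m_0})$. The definition of $m_0$ now gives
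\begin{equation}\label{match1}
Q=I+\ord(t^{-1/2+\mu+3\eta}).
\end{equation}

\subsection{Transition region $|\xi-1/2|\le c_*$}\label{sec:edge}
If $1/2\notin\cK$, we choose $c_*$ so that this range does not meet $\cK$. Otherwise we work in a small fixed disk $|\zeta|<\epsilon_0$ around $z=-1$. We choose it free of zeros of the $a_j$, and such that $|\Arg T|<2\pi\mu$ on its real diameter. We take $c_*$ so small that $\zeta_0\le\epsilon_0/4$.

\subsubsection{1st transformation}
Let $\hat a=a_1\ee^{\varsigma\zeta}$ for $y>0$ and $\hat a=\ee^{\varsigma\zeta}/a_2$ for $y<0$, where $\varsigma$ is a constant. Then
\[
\hat J\coloneqq\hat a_-^{-\sigma_3}J\hat a_+^{\sigma_3}=\begin{pmatrix}1&p_2\\p_1&T\end{pmatrix},\qquad
p_1(s)=p_2(-s)=\rho(s)\ee^{2\ii t\theta(s)},\qquad\rho=\frac{b_1}{a_2}\ee^{2\varsigma s}.
\]
The function $\rho$ is smooth, and $T(s)=1+\rho(s)\rho(-s)$. For generic data $T$ has a double zero at $s=0$, so $\rho(0)=\pm\ii$. In that case we choose $\varsigma$ so that $\rho'(0)=0$. Otherwise we take $\varsigma=0$.

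\subsubsection{2nd transformation}
For a large constant $K$, let
\[
\Omega=\{s:\dist(s,\{0,\pm\zeta_0\})\le(K+1)\ell\},\qquad\nu_t=\lceil\nu\ln t\rceil .
\]
There is a smooth even function $0\le\chi\le1$, supported in $\Omega$ and equal to $1$ within distance $K\ell$ of $\{0,\pm\zeta_0\}$, such that
\[
|\chi^{(j)}|\le(C_1\nu_t/\ell)^j,\qquad j\le\nu_t+1,
\]
with an absolute constant $C_1\ge1$. It is obtained by convolving an indicator function with $\nu_t+1$ bumps of width comparable to $\ell/\nu_t$ \cite[Section 1.4]{Ho}. Let $\tilde\chi$ be its extension \eqref{ext} of order $\nu_t$. Put $\cL_\chi=I+(1-\tilde\chi)(\cL-I)$ and $\hat\cL=\hat a^{-\sigma_3}\cL_\chi\hat a^{\sigma_3}$. Direct multiplication gives $\hat J=\hat\cL_-^{-1}J^\model\hat\cL_+$, where
\begin{equation}\label{jmod}
J^\model=\begin{cases}
\begin{pmatrix}1&\chi p_2\\ \chi p_1&1-\chi^2+\chi^2T\end{pmatrix},&|s|\ge\zeta_0,\\[4mm]
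\begin{pmatrix}\chi^2+(1-\chi^2)/T&\chi p_2\\ \chi p_1&T\end{pmatrix},&|s|<\zeta_0 .
\end{cases}
\end{equation}
This matrix equals $I$ for $|s|\ge\epsilon_0/3$, and we regard it as defined on $\R$.

We claim that $\partial_{\bar\zeta}\cL_\chi$ is negligible. Wherever $\tilde\chi\ne1$, \eqref{lower} gives $|\theta'(s)|\ge cK\ell(\ell+\zeta_0)$. Also $\ell+\zeta_0\ge\frac12(R+\zeta_0)$ and $t\ell^2(R+\zeta_0)=\ln t$. By \eqref{sign}, we can therefore fix $K$ so large that the exponential in \eqref{lens} is at most $\ee^{-\Lambda y}$ at these points, with $\Lambda=3C_1\nu_t/\ell$. Using $(\Lambda y)^{\nu_t}/\nu_t!\le\ee^{\Lambda y}$, we get
\[
|\tilde\chi|\,\ee^{-\Lambda y}\le\ee^{-2\Lambda y/3},\qquad
|\partial_{\bar\zeta}\tilde\chi|\,\ee^{-\Lambda y}\le\Lambda3^{-\nu_t}\le\Lambda t^{-\nu}.
\]
The remaining terms of $\partial_{\bar\zeta}\cL_\chi$ contain either the factor $y^\nu\le R^\nu$ or the derivative of $\chi_0(y/\ell)$. On the support of the latter, $\ee^{-2\Lambda y/3}\le t^{-\nu}$. This proves the claim.

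\subsubsection{Model RH problem}
Let
\[
\delta_\model(\zeta)=\exp\Bigl\{-\frac1{2\pi\ii}\int_{-\zeta_0}^{\zeta_0}\frac{\Log T(s)}{s-\zeta}\,\dd s\Bigr\}.
\]

\begin{proposition}[model problem at the edge]\label{prop:edge}
Let $\epsilon_0$ be small enough. There is a unique matrix $N(\zeta)$, analytic in $\CC\setminus\R$ and continuous up to each side of $\R$, with $N_+=N_-J^\model$ and $N(\infty)=I$. For large $t$ it satisfies $|N|\le t^C$, with $C$ independent of $\nu$ and $K$, and
\[
N\delta_\model^{-\sigma_3}=I+\ord\bigl(R\ln t+R^{3/2-3\mu}\bigr),\qquad|\zeta|\ge\epsilon_0/2 .
\]
\end{proposition}

\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

Since $\det J^\model=1$ and $J^\model(-s)=J^\model(s)^{\mathsf T}$, we have $\det N=1$ and $N(-\zeta)=\sigma_2N(\zeta)\sigma_2$. On $(z_0,1/z_0)$ we have $L-2\pi\ii n=\Log T$, so \eqref{delta} gives
\[
\delta=(-1)^n\,\delta|_{\xi=1/2}\,\exp\Bigl\{-\frac1{4\pi\ii}\int_{z_0}^{1/z_0}\frac{w+z}{w-z}\Log T\,\frac{\dd w}w\Bigr\}.
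\]
The kernel here and the kernel in $\delta_\model$ differ by one that is analytic in the disk. Hence $\hat d=\hat a\delta/\delta_\model$ and $1/\hat d$ are analytic and uniformly bounded there. Put
\[
P^\loc=Y\hat d^{\sigma_3}N\hat a^{-\sigma_3}\cL_\chi .
\]
This matrix has the required symmetry and the jump \eqref{jump}. Near $\zeta=0$ we have $\cL_\chi=I$ and $(M_0\hat a^{\sigma_3})^{-1}=\ord(1/\zeta)$. Thus $P^\loc$ is a parametrix. Its defect is supported in $|s|\ge K\ell$, where it is at most $t^C|\partial_{\bar\zeta}\cL_\chi|$, so it is negligible. On the annulus $\epsilon_0/2\le|\zeta|\le\epsilon_0$ we have $\cL_\chi=\cL$, and therefore
\begin{equation}\label{match2}
Q\coloneqq P^\loc(P^\out)^{-1}=Y\hat d^{\sigma_3}N\delta_\model^{-\sigma_3}\hat d^{-\sigma_3}Y^{-1}=I+\ord\bigl(R\ln t+R^{3/2-3\mu}\bigr).
\end{equation}

\subsection{Uniform asymptotics}
\subsubsection{Removing the defect}
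In Sections \ref{sec:bulk} and \ref{sec:edge}, let $P=P^\loc$ in the inner disk and $P=P^\out$ outside the outer disk. On the annulus let $P=(I+\chi_0\cdot(Q-I))P^\out$, where $\chi_0$ is evaluated at the distance to the center divided by the outer radius. The matrix $Q$ is continuous in $k$, and $\partial_{\bar k}Q=\omega_{P^\loc}Q-Q\omega_{P^\out}$ is negligible. For large $\nu$, \eqref{match1} and \eqref{match2} give in all three ranges
\begin{equation}\label{eps}
\|\omega_P\|=\ord(\varepsilon),\qquad\varepsilon\coloneqq t^{-1/3}(\ln t)^{4/3}+t^{-1/2+\mu'} .
\end{equation}
The equation
\[
E(k)=I-\frac1\pi\iint_\CC\frac{E(k')\,\omega_P(k')}{k-k'}\,\dd^2k'
\]
then has a continuous solution $E=I+\ord(\varepsilon)$, given by its Neumann series. It tends to $I$ at infinity, and $E=I+E_1/k+\mathrm o(1/k)$ as $k\to\ii\infty$, with $E_1=\ord(\varepsilon)$. It is analytic in fixed neighborhoods of the points $k(z_j)$, $j\ge1$. If $m_0=1$, the extra term in $\|\cdot\|$ ensures that $E$ has a complex derivative at $k_0$, of size $\ord(\varepsilon)$.

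Off the real axis $\partial_{\bar k}(EW_P)=0$. By Morera's theorem $EW_P$ is analytic across the axis, and the singularities at $\pm1$ are removable. It remains to remove the singularities at $k(z_j)$, $j\ge1$, and at $k_0$ if $m_0=1$.

\subsubsection{Removing the poles}
Write $EY=(\check h,h)$ in columns. Near $z_j$, $j\ge1$, put $\varpi=\gamma\ee^{2\ii t\theta}/(a_1\delta^2)$, and near $z_0$ put $\varpi=m_0g$. Let $\cR(k)$ be a rational matrix with poles only at the points just listed. By \eqref{gamma} and \eqref{ploc}, $\cR EW_P$ is entire provided that, at each of these points,
\begin{equation}\label{cond}
\cR h=\ord(1),\qquad\cR\check h-\varpi\,\cR h=\mathrm o(|z-z_j|^{-1}).
\end{equation}
If also $\cR(\infty)=I$, then $W=\delta(\infty)^{-\sigma_3}\cR EW_P$ solves the basic RH problem.

Introduce a linear functional and a symmetric kernel:
\[
\langle\phi\rangle=\sum_{j\ge1}\Res_{w=z_j}\frac{\varpi\phi}{\det E}+\frac{m_0c_0\,\phi(z_0)}{\det E(k_0)},\qquad
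H(z,w)=\frac{\det(h(z),h(w))}{2(k(w)-k(z))}.
\]
The kernel is analytic near the $z_j$, $j\geq1$, and $H(z,z_0)$ has a limit as $z\to z_0$. The equation
\begin{equation}\label{fred}
\phi(z)+\langle H(z,\cdot)\,\phi\rangle=h(z)
\end{equation}
is a finite linear system for the jets of the vector function $\phi$ at the points $z_j$. Its determinant is the terminating Fredholm series
\begin{equation}\label{series}
\tilde\tau_0=\det(1+H)=\sum_{l\ge0}\frac1{l!}\bigl\langle\det[H(w_a,w_b)]_{a,b=1}^l\bigr\rangle_{w_1,\dots,w_l}.
\end{equation}

Suppose that $\tilde\tau_0\neq0$, let $\phi$ solve \eqref{fred}, and define
\[
\cR(k)p=p+\frac12\Bigl\langle\frac{\det(p,h(w))}{k-k(w)}\,\phi(w)\Bigr\rangle_w,\qquad p\in\CC^2 .
\]
Then $\cR h=\phi$ by \eqref{fred}. In $\cR\check h(z)$, write the residue at $w=z_j$ as the integral over a fixed circle minus the residue at $w=z$. Since $\det(\check h,h)=2k_z\det E$, the result is $\varpi\phi$ plus a regular term. At $z_0$ the same identity gives $(z-z_0)\cR\check h\to c_0\phi(z_0)$. Thus \eqref{cond} holds.

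With $u_E=1+2\ii(E_1)_{12}$ and $v_E=1-2\ii(E_1)_{21}$, formula \eqref{rec} becomes
\[
u=B\bigl(u_E-\ii\langle h_1\phi_1\rangle\bigr),\qquad v=B^{-1}\bigl(v_E-\ii\langle h_2\phi_2\rangle\bigr).
\]
The formula for a rank one perturbation of a determinant turns this into $u=B\tilde\tau_{-1}/\tilde\tau_0$ and $v=B^{-1}\tilde\tau_1/\tilde\tau_0$, where
\begin{equation}\label{numer}
\tilde\tau_{-1}=u_E\det\bigl(1+H-\ii u_E^{-1}h_1\otimes h_1\bigr),\qquad
\tilde\tau_1=v_E\det\bigl(1+H-\ii v_E^{-1}h_2\otimes h_2\bigr).
\end{equation}

\subsubsection{Evaluation of the determinants}
For $j\ge1$ let
\[
c_j=\frac{m_j!\,\gamma_j\,\ee^{2\ii t\theta(z_j)}}{a_1^{(m_j)}(z_j)\,\delta(z_j)^2},
\]
and let $c_0$ be given by \eqref{c0}. For $j\ge0$ put $X_{j,0}=1$ and, for $1\le l\le m_j$,
\[
X_{j,l}=C_{l,m_j}\frac{(2\ii t\theta_z(z_j))^{l(m_j-l)}(\ii c_j)^l}{(1-z_j^2)^{l^2}},\qquad
C_{l,m}=(-1)^{l(l-1)/2}\prod_{a=0}^{l-1}\frac{a!}{(m-l+a)!}.
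\]
In particular $X_{j,1}=\ii c_j/(1-z_j^2)$ if $m_j=1$. For $p=0,\pm1$ define
\begin{equation}\label{tau}
\tau_p=\sum_{\substack{(l_0,l_1,\dots)\\0\le l_j\le m_j}}\ \prod_jz_j^{2pl_j}X_{j,l_j}\prod_{j<j'}\Bigl(\frac{z_j-z_{j'}}{1-z_jz_{j'}}\Bigr)^{2l_jl_{j'}},
\qquad\Theta=\prod_j\sum_{l=0}^{m_j}|X_{j,l}| .
\end{equation}

If $E=I$, then $h=(-\ii/z,1)^{\mathsf T}$, and the kernels in \eqref{series} and \eqref{numer} equal $\ii(zw)^p/(1-zw)$. Their minors are given by Cauchy's formula
\[
\det\Bigl[\frac1{1-w_aw_b}\Bigr]=\frac{\prod_{a<b}(w_a-w_b)^2}{\prod_{a,b}(1-w_aw_b)}.
\]
The actual kernels differ from these by $\ord(\varepsilon)$.

Consider the terms of a Fredholm series in which $l_j$ variables are placed at $z_j$. They vanish if $l_0>1$. The minor is the product of the squared Vandermonde determinants of the clusters and an analytic factor. By the maximum principle, this factor is within $\ord(\varepsilon)$ of the one in Cauchy's formula. Counting degrees shows that the residue vanishes if some $l_j>m_j$.

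Put $S=t+|x|$ and compute the residues on the circles $|w-z_j|=1/S$. There
\[
\varpi=c_j(w-z_j)^{-m_j}\ee^{2\ii t\theta_z(z_j)(w-z_j)}\bigl(1+\ord(1/S)\bigr).
\]
By Andr\'eief's identity,
\[
\frac1{l!}\Res_{w_1=0}\cdots\Res_{w_l=0}\prod_{a<b}(w_a-w_b)^2\prod_a\frac{\ee^{\lambda w_a}}{w_a^m}
=\det\Bigl[\frac{\lambda^{m-1-a-b}}{(m-1-a-b)!}\Bigr]_{a,b=0}^{l-1}=C_{l,m}\lambda^{l(m-l)} .
\]
The terms under consideration therefore add up to the corresponding term of \eqref{tau}, with an error
\[
\ord(\varepsilon+t^{-1})\prod_jS^{l_j(m_j-l_j)}|c_j|^{l_j}.
\]
The term $t^{-1}$ is absent if all zeros are simple.

Each factor of this product is $\ord(\sum_l|X_{j,l}|)$. This is clear if $l_j\in\{0,m_j\}$. If $\xi$ stays away from $\xi_j$, then $|c_j|$ is exponentially large or small in $S$ by \eqref{xij}, and the factor is $\ord(1+|c_j|^{m_j})$. If $\xi$ is near $\xi_j$, it suffices to know that $\theta_z(z_j)\ne0$ at $\xi=\xi_j$. Now $\dd\theta/\dd k=2(2k^2+2\xi k-1)/f$ has only real zeros. If $k(z_j)$ is real, then $\xi_j=-k(z_j)/2$ and $2k^2+2\xi_jk-1=k^2-1\ne0$ at $z_j$. We have proved the following theorem.

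\begin{theorem}[uniform asymptotics]\label{th:main}
Let $q_0$ satisfy Assumptions \ref{ass}, let $\cK\subset[-1/4,\infty)\setminus\cE$ be closed, and let $\mu,\mu'$ satisfy \eqref{mu}. There are $t_0$ and $C$ with the following property. For $t\ge t_0$ and $\xi\in\cK$ there exist $\tilde\tau_p(x,t)$, $p=0,\pm1$, with
\[
|\tilde\tau_p-\tau_p|\le C\varepsilon\,\Theta,\qquad\varepsilon=t^{-1/3}(\ln t)^{4/3}+t^{-1/2+\mu'},
\]
such that, wherever $\tilde\tau_0\ne0$, the basic RH problem is solvable and
\begin{equation}\label{main}
q(x,t)=\ee^{-2\ii t}B(\xi)\frac{\tilde\tau_{-1}}{\tilde\tau_0},\qquad
q(-x,t)=-\ee^{-2\ii t}\,\overline{\Bigl(\frac{\tilde\tau_1}{B(\xi)\,\tilde\tau_0}\Bigr)} .
\end{equation}
Here $B$ is given by \eqref{B}, and $\tau_p$ and $\Theta$ by \eqref{tau}. In particular, on any set where $|\tau_0|\ge c\,\Theta$, one may replace $\tilde\tau_p$ by $\tau_p$ in \eqref{main} with a uniform error $\ord(\varepsilon)$. If $\cE$ is empty, the choice $\cK=[0,\infty)$ covers all $x\in\R$.
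\end{theorem}

\begin{remark}\label{rem:main}
The proof gives three further facts.
\begin{enumerate}[(a)]
\item If $1/2\notin\cK$, the first term of $\varepsilon$ can be dropped. If $\cK\subset[-1/4,1/2)$ and all $z_j$ are simple, $\varepsilon$ can be replaced by any negative power of $t$.
\item Let $\cK$ be a compact interval, not containing $1/2$, on which $n$ and $m_0$ are constant. Then $\omega_P$ depends continuously on $(x,t)$, and hence so do $E$ and $\tilde\tau_p$.
\item Only finitely many of the moments \eqref{class} are used.
\end{enumerate}
\end{remark}

\begin{remark}
Fix a ray $\xi\ge0$ outside $\cE\cup\{\xi_j\}$. If $\xi>1/2$, assume that $\Delta(z_0)\notin\pi+2\pi\Z$ and let $n_*$ be the integer nearest to $\Delta(z_0)/(2\pi)$. Otherwise let $n_*=0$. Then one term of \eqref{tau} dominates, and
\[
\ee^{2\ii t}q(4\xi t,t)\to\ee^{2\ii F(\xi)}\,z_0^{-2n_*}\prod_{\xi_j>\xi}z_j^{-2m_j}.
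\]
Thus the limiting amplitude jumps by a factor $z_0^{\pm2}$ whenever $\Delta$ crosses an odd multiple of $\pi$.
\end{remark}

\subsection{The one-kink case}
Now assume (H1), so that $z_1=\ii$. For $\xi\le1/2$ the function $\delta$ does not depend on $\xi$, and by \eqref{asym}
\[
d(z)\,\overline{\delta(-\bar z)}=\delta(z)\,\overline{d(-\bar z)} .
\]
The left side is analytic and nonzero on the negative half-line, and the right side on the positive one. This function tends to $|\delta(\infty)|^2$ at infinity and to $-|\delta(\infty)|^{-2}$ at $0$. Its only zero is $\ii$ and its only pole is $-\ii$, so it equals $|\delta(\infty)|^2(z-\ii)/(z+\ii)$. Evaluating it at $0$ and differentiating it at $\ii$, we obtain
\begin{equation}\label{trace}
|\delta(\infty)|=1,\qquad2\ii\,a_1'(\ii)\,|\delta(\ii)|^2=1 .
\end{equation}
The last identity in \eqref{sym} gives $|\gamma_1|=1$, and \eqref{delta} gives $\ln\delta(\ii)=\frac1\pi\int_{-\infty}^{-1}\frac{L(w)}{1+w^2}\dd w$. Hence, for $\xi\le1/2$, we have $X_{1,1}=\ee^{-2(x-\ii\varphi)}$, where $\varphi$ is real and
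\begin{equation}\label{phi}
\ee^{2\ii\varphi}=-\gamma_1\exp\Bigl\{-\frac{2\ii}\pi\int_{-\infty}^{-1}\frac{\Delta(w)}{1+w^2}\,\dd w\Bigr\}.
\end{equation}

\begin{theorem}[one kink, with sharp error]\label{th:kink}
Let $q_0$ satisfy \eqref{class} and \textup{(H1)}, and let $\mu_*\coloneqq\sup_{w<-1}|\Delta(w)|/(2\pi)<1/2$. Write
\[
q(x,t)=\ee^{-2\ii t}\,\mathcal B(\xi)\tanh(x-\ii\varphi)+\mathsf r(x,t),\qquad
\mathcal B(\xi)=\ee^{2\ii\Re F(|\xi|)-2\sgn(\xi)\Im F(|\xi|)},
\]
with $F$ and $\varphi$ given by \eqref{B} and \eqref{phi}.
\begin{enumerate}[\rm(i)]
\item For $|\xi|\le1/2$, $\mathcal B$ is a constant of modulus $1$.
\item For every $\mu'>\mu_*$ we have $\mathsf r=\ord(t^{-1/3}(\ln t)^{4/3}+t^{-1/2+\mu'})$. This holds uniformly in $x\in\R$ if $\cos\varphi\ne0$, and uniformly in $|x|\ge1$ in any case.
\item For generic data, $\sup_{x\ge t}|\mathsf r(x,t)|\ge c\,t^{-1/3}(\ln t)^{4/3}$ for all large $t$, with $c>0$.
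\item On each ray $\xi>1/2$ with $\Delta(z_0)\ne0$ we have $|\mathsf r|\asymp t^{-1/2+|\Delta(z_0)|/(2\pi)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from \eqref{trace}.

(ii) The set $\cE$ is empty. We may assume $\mu'<1/2$. Take $\cK=[0,\infty)$ and $\mu\in(\mu_*,\mu')$. Then $n=m_0=0$, $\tau_0=1+X_{1,1}$ and $\tau_{\pm1}=1-X_{1,1}$. For $\xi>1/2$, both $X_{1,1}$ and $\ee^{-2x}$ are exponentially small. Now apply Theorem \ref{th:main}.

(iii) Fix $\epsilon\in(0,1)$. Let $x_1=2t$, and let $x_2>x_1$ be the point at which $\zeta_0=\epsilon R$. By \eqref{sign}, $x_2-x_1=\ord(\epsilon^2tR^2)$. The constants below do not depend on $\epsilon$.

For $x\in[x_1,x_2]$ we repeat the construction with $\delta$, $\ell=R$, $\chi$ and the choice of the cases in \eqref{lens} and \eqref{jmod} frozen at $\xi=1/2$, so that only $\theta$ varies. This is legitimate because $\theta'(s)\le-cs^2$ for $KR\le|s|\le\epsilon_0$, and because Appendix \ref{app} uses no relation between $\theta$ and $\zeta_0$. In the notation of that appendix we now have $\kappa=1$. So \eqref{compare} gives $N=N_0+\ord(R)$ for $|\zeta|\ge\epsilon_0/2$.

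The jump of $N_0\ee^{-\ii x\zeta\sigma_3}$ does not depend on $x$. Hence $(\partial_xN_0)N_0^{-1}-\ii\zeta N_0\sigma_3N_0^{-1}$ is entire, and its first term vanishes at infinity. By \eqref{ratio}, $N_0\sigma_3N_0^{-1}$ is bounded on a circle $|\zeta|=CR$ enclosing $\Omega$. Cauchy's formula then gives $\partial_xN_0=\ord(R^2)$ for $|\zeta|\ge\epsilon_0/2$.

Since $tR^3=\ln t$, the matrices $Q$ at $x_1$ and $x_2$ differ by $\ord(\epsilon^2R\ln t+R)$. The same is then true of $\omega_P$, $E_1$ and $q$, since the pole at $\ii$ contributes an exponentially small amount. On the other hand, $L=2\ln|s|+\ord(1)$ near $s=0$ for generic data. By \eqref{B}, the values of $F$ at $x_1$ and $x_2$ differ in modulus by $(1+\mathrm o(1))\,\epsilon R\ln t/(3\pi)$. For small $\epsilon$ we conclude that $|\mathsf r(x_1,t)|+|\mathsf r(x_2,t)|\ge c\,\epsilon R\ln t$.

(iv) Put $\mu_1=|\Delta(z_0)|/(2\pi)$. Apply Theorem \ref{th:main} and Remark \ref{rem:main}(a) with $\cK=\{\xi\}$ and $\mu'<\mu_1$. Then $m_0=1$ and
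\[
u=\ee^{2\ii F}z_0^{-2n}\,\frac{1+z_0^{-2}X_{0,1}}{1+X_{0,1}}+\ord(t^{-1/2+\mu'}).
\]
Either $n=0$ and $|X_{0,1}|\asymp t^{\mu_1-1/2}$, or $n=-1$ and $|X_{0,1}|\asymp t^{1/2-\mu_1}$. In both cases $|u-\ee^{2\ii F}|\asymp t^{\mu_1-1/2}$.
\end{proof}

\begin{remark}
In \cite{BRS} the modulus in the central region is $A\ee^{\mp2\Im F_\infty(-A)}$, and it is described as depending on the initial data. By (i), the hypotheses of that paper force $\Im F_\infty(-A)=0$. Likewise, \eqref{trace} shows that the two profiles found there for $x>0$ and $x<0$ are the two halves of one kink.
\end{remark}

\subsection{Blow-up and global solutions}
Formula \eqref{main} is exact, so it also locates singularities of $q$.

\begin{theorem}[blow-up]\label{th:blow}
Let $q_0$ satisfy Assumptions \ref{ass} and one of the following conditions.
\begin{enumerate}[\rm(i)]
\item On some interval in $(1/2,\infty)$ that contains no $\xi_j$ and no point of $\cE$, the function $\Delta(z_0(\xi))$ takes values on both sides of an odd multiple of $\pi$.
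\item There is a simple zero $z_j$ with $|z_j|\neq1$ and $\xi_j\ge0$, where $\xi_j\notin\cE\cup\{1/2\}$ and no other zero has the same ray. If $\xi_j>1/2$, assume also that $\Delta(z_0(\xi_j))\notin\pi+2\pi\Z$.
\end{enumerate}
Then there are points $(x,t)$, with $t$ arbitrarily large, near which $q$ is unbounded. In particular, if $q_0$ is smooth, then $t_*<\infty$.
\end{theorem}

\begin{proof}
In case (i), put $j=0$ and $\mu=1/4$. Choose a subinterval $\cK=[\xi_-,\xi_+]$ on which $n$ is constant and $m_0=1$, and at whose ends $\Re\alpha-1/2$ has opposite signs. In case (ii), choose $\mu$ near $1/2$ and a short interval $\cK=[\xi_-,\xi_+]$ around $\xi_j$ on which $n$ is constant and $m_0=0$.

In both cases we may assume that $\Re\theta(z_j)\ne0$ on $\cK$. Indeed, in case (i) we have $\theta(z_0)=-2\zeta_0^3/\sqrt{1+\zeta_0^2}$. In case (ii), $\theta(z_j)=2f(2\xi+k)$ is real at $\xi=\xi_j$, and it is nonzero because $k(z_j)\notin\R$.

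All the other $c_{j'}$ are exponentially small or large on $\cK$. Divide $\tilde\tau_p$ by the dominant term of $\tau_p$ among those with $l_j=0$. The quotient has the form
\[
1+z_j^{2p}X+\mathrm o(1)\,(1+|X|),\qquad X=\mathrm{const}\cdot X_{j,1}\neq0 .
\]
By Remark \ref{rem:main}(b), for $p=0$ it can be written as $(1+\mathrm o(1))(1+\tilde X)$, where $\tilde X=X(1+\mathrm o(1))$ is continuous.

Consider the rectangle $\cK\times[t_1,C_2t_1]$ in the $(\xi,t)$ plane, with $C_2$ and then $t_1$ large. The function $\ln|\tilde X|$ has opposite signs on the sides $\xi=\xi_\pm$. A continuous branch of $\arg\tilde X$ equals $2t\Re\theta(z_j)+\ord(\ln t)$. Hence some odd multiple of $\pi$ separates its values on the other two sides. By the Poincar\'e--Miranda theorem, $\tilde X=-1$ somewhere in the rectangle.

Thus $\tilde\tau_0$ vanishes in the rectangle, but not identically. At each of its zeros $\tilde\tau_{-1}\ne0$, because $z_j^2\ne1$. By \eqref{main}, $q$ is unbounded near a boundary point of the zero set.
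\end{proof}

In particular, a global smooth solution that satisfies (H1) must have $|\Delta|\le\pi$. So (H2) is necessary, up to the case of equality. Near the pure step, (H1) is necessary as well.

\begin{corollary}[data near the step]\label{cor:step}
There is $\epsilon>0$ such that the following holds in the set $\mathcal U$ of smooth data with $\int(1+|x|)\,|q_0-\sgn x|\,\dd x<\epsilon$.
\begin{enumerate}[\rm(i)]
\item If $a_1(\ii)\ne0$, the solution blows up in finite time.
\item If $a_1(\ii)=0$, Theorem \ref{th:kink} applies and $\sup_{x\in\R}|\mathsf r(x,t)|\asymp t^{-1/3}(\ln t)^{4/3}$.
\item Every odd element of $\mathcal U$ has a neighborhood, in the Schwartz topology, in which the solution is global if and only if $a_1(\ii)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{volt}, $\Psi_j=Y_j+\ord(\epsilon)$ columnwise for $|z|\ge1$. Together with \eqref{asym}, this gives
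\begin{equation}\label{near}
\frac{z^2-1}{(z+\ii)^2}\,a_1(z)=\frac{z-\ii}{z+\ii}+\ord(\epsilon)\qquad\text{in }\overline{\CC^+}.
\end{equation}
So the data are generic, $\Delta=\ord(\epsilon)$, and $\cE$ is empty. By Rouch\'e's theorem $a_1$ has exactly one zero $z_1$, which is simple. It is purely imaginary by \eqref{asym}, so $\xi_1=0$. If $z_1\ne\ii$, Theorem \ref{th:blow}(ii) applies. If $z_1=\ii$, then $\gamma_1=-1+\ord(\epsilon)$. Hence $\ee^{2\ii\varphi}=1+\ord(\epsilon)$ and $\mu_*<1/6$, which proves (ii).

For (iii), let $q_*\in\mathcal U$ be odd. Its solution is that of the defocusing NLS equation, which is global in $\tanh x+H^1$ \cite{Ga}. Consider the data with $a_1(\ii)=0$ in a small neighborhood of $q_*$. The constants in the proof of Theorem \ref{th:kink}(ii) depend only on the total variation, on finitely many moments, and on the bounds supplied by \eqref{near}. They are therefore uniform over these data. So there are common $t_0$ and $C$ with $|q|\le C$ for $t\ge t_0$. By continuous dependence, $t_*>t_0$ in a smaller neighborhood. The bound then forces $t_*=\infty$.
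\end{proof}

\begin{remark}
By \eqref{asym}, $a_1(\ii)$ is real. Thus the condition in Corollary \ref{cor:step} is a single real equation on the initial data.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:edge}}\label{app}

In this appendix $J$ stands for $J^\model$, and $\Re$ applied to a matrix denotes its Hermitian part. The set $\Omega$ has measure $\ord(\ell)$.

\subsection*{Step 1: accretivity}
For generic data put $T_0=s^2$ and $\rho_0=\rho(0)\sqrt{1-s^2}$. Otherwise put $T_0=1$ and $\rho_0=0$. Let $J_0$ be the matrix \eqref{jmod} built from $\rho_0$ and $T_0$, and let $w_1,w_2$ be its diagonal entries. Since $\rho_0$ is even and purely imaginary,
\[
J_0^*=\sigma_3J_0\sigma_3,\qquad\Re J_0=\diag(w_1,w_2),\qquad w_j\ge\min(1,s^2).
\]
On $\Omega$ we also have $w_1w_2=1-\chi^2|\rho_0|^2\ge T_0$. For a row or column $p$ let $|p|_w^2=w_1|p_1|^2+w_2|p_2|^2$, and let $|p|_{1/w}$ be the dual norm.

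Put $\vartheta=\frac12\lim_{s\to0}\Arg T\in(-\frac\pi2,\frac\pi2)$ and $D=\ee^{\ii\vartheta\sigma_3/2}$. We claim that, for small $\epsilon_0$,
\begin{equation}\label{acc}
\Re(DJD)\ge c\diag(w_1,w_2),\qquad|(J-J_0)_{jl}|\le C\sqrt{w_jw_l}.
\end{equation}
The second bound follows from $|T|\asymp T_0$ and $\rho-\rho_0=\ord(T_0)$.

For the first bound, consider $\Re(D\hat JD)$. Its diagonal entries are $\cos\vartheta$ and $\Re(\ee^{-\ii\vartheta}T)\ge cT_0$. Its off-diagonal entries have modulus $\frac12|\rho(-s)+\overline{\rho(s)}|$. For generic data this modulus is $\ord(s^2)$, which is small compared with $\sqrt{T_0}$. For nongeneric data we have $\rho^2=T-1$ at $s=0$, and $T(0)\notin(-\infty,0]$. So at $s=0$,
\[
(\Re\rho)^2=\tfrac12\bigl(|T-1|-1+\Re T\bigr)<\tfrac12\bigl(|T|+\Re T\bigr)=\cos\vartheta\,\Re(\ee^{-\ii\vartheta}T).
\]
In both cases $\Re(D\hat JD)\ge c\diag(1,T_0)$ for small $s$. The two matrices in \eqref{jmod} are
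\[
\diag(1,\chi)\hat J\diag(1,\chi)+\diag(0,1-\chi^2),\qquad
\diag(\chi,1)\hat J\diag(\chi,1)+\diag\Bigl(\frac{1-\chi^2}T,0\Bigr).
\]
Since $\cos\vartheta>0$ and $\Re(\ee^{\ii\vartheta}/T)\ge c/T_0$, the claim follows.

\subsection*{Step 2: existence and a polynomial bound}
Let a row $p$ belong to the Hardy space $H^2$ of each half-plane and satisfy $p_+=p_-J+g$. Cauchy's theorem gives $\int p_+D^2p_-^*\,\dd s=0$. By \eqref{acc},
\begin{equation}\label{energy}
c\int|p_-|_w^2\,\dd s\le\int|gD^2p_-^*|\,\dd s .
\end{equation}
In particular $g=0$ implies $p=0$. The matrix $J$ is Lipschitz, $J-I$ has compact support, and $\det J=1$. So the associated singular integral operator is Fredholm of index zero, and solutions are continuous up to the axis \cite{CG,Zh-RH}. Hence $N$ exists and is unique.

Now let $p$ be a row of $N-I$, so that $g$ is a row of $J-I$. For large $t$, both $J$ and its Lipschitz constant are at most $t^3$. Applying the Cauchy operator $\mathcal C_-$ to the jump relation, we get
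\[
p_-(s)J(s)=\frac1{2\pi\ii}\int p_-(s')\frac{J(s')-J(s)}{s'-s}\,\dd s'+\mathcal C_-g(s).
\]
Thus $\|p_-\|_\infty\le t^C(1+\|p_-\|_2)$. We use this bound for $|s|<\epsilon$ and \eqref{energy} for $|s|\ge\epsilon$, and obtain
\[
\|p_-\|_2^2\le2\epsilon t^{2C}(1+\|p_-\|_2)^2+\epsilon^{-2}t^C\|p_-\|_2 .
\]
The choice $\epsilon=t^{-2C}/8$ gives a polynomial bound for $\|p_-\|_2$, and hence for $N$. The same argument, with $D=I$, applies to the solution $N_0$ of the problem with jump $J_0$.

\subsection*{Step 3: the self-adjoint problem}
Write $N_0=(n_{jl})$. Liouville's theorem gives
\begin{equation}\label{schwarz}
N_0(\bar\zeta)^*=\sigma_3N_0(\zeta)^{-1}\sigma_3 .
\end{equation}
For a constant row $p$, consider the function
\[
G_p(\zeta)=pN_0(\zeta)N_0(\bar\zeta)^*p^*=pN_0\sigma_3N_0^{-1}\sigma_3p^* .
\]
It is bounded and analytic in $\CC^+$, and its real part on $\R$ equals $|pN_{0-}|_w^2$. Hence $\Re G_p\ge0$.

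Fix $\zeta\in\CC^+$ and take $p=(n_{21}(\zeta),-n_{11}(\zeta))$. The first component of $pN_0(\zeta)$ vanishes, so $G_p(\zeta)=|n_{11}|^2-|n_{21}|^2$. Thus $|n_{21}|\le|n_{11}|$, and in the same way $|n_{12}|\le|n_{22}|$. By \eqref{schwarz} these inequalities hold in $\CC^-$ too.

For both $p=(1,0)$ and $p=(0,1)$, $G_p$ equals $G\coloneqq2n_{11}n_{22}-1$. Therefore $\Re(n_{11}n_{22})\ge1/2$, and each row $\mathbf n_j$ of $N_{0-}$ satisfies $|\mathbf n_j|_w^2=e\coloneqq\Re G_+$.

The ratios $\mathsf m_1=n_{21}/n_{11}$ and $\mathsf m_2=n_{12}/n_{22}$ are bounded by $1$ and vanish at infinity. They have no jump outside $\Omega$, because $J_0$ is diagonal there. By Cauchy's formula,
\begin{equation}\label{ratio}
|\mathsf m_j(\zeta)|\le\min\bigl(1,C\ell/\dist(\zeta,\Omega)\bigr).
\end{equation}
It follows that $G=(1+\mathsf m_1\mathsf m_2)/(1-\mathsf m_1\mathsf m_2)$ has modulus at most $2$ on a line $\Im\zeta=C'\ell$. Since $\Re G$ is the Poisson integral of $e\ge0$,
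\begin{equation}\label{local}
\int_s^{s+\ell}e(s')\,\dd s'\le C\ell\qquad\text{for all }s\in\R .
\end{equation}

Next, $t^{-C}\le|n_{11}|\le t^C$ by Step 2. Take the branches of $\ln n_{11}$ in $\CC^\pm$ that vanish at infinity. By \eqref{schwarz}, the imaginary part of their jump is $\arg(n_{11}n_{22})_+\in(-\frac\pi2,\frac\pi2)$. So the jump is $\ord(\ln t)$ on $\Omega$ and equals $\ln w_1$ elsewhere.

Let $\psi(s)=\min(1,\dist(s,\Omega)/\ell)$ for $|s|<\zeta_0$, and $\psi(s)=0$ otherwise. Put
\[
\kappa(\zeta)=\exp\Bigl\{-\frac1{2\pi\ii}\int\frac{\psi\,\Log(T/T_0)}{s-\zeta}\,\dd s\Bigr\},\qquad\tilde N=\kappa^{\sigma_3}N_0 .
\]
The jump of $\ln(\kappa n_{11}/\delta_\model)$ is supported within distance $\ell$ of $\Omega$, and its $L^1$ norm is $\ord(\ell\ln t)$. Together with \eqref{ratio} and $\det N_0=1$, this gives
\begin{equation}\label{sa}
\tilde N\delta_\model^{-\sigma_3}=I+\ord(\ell\ln t),\qquad|\zeta|\ge\epsilon_0/2 .
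\end{equation}

\subsection*{Step 4: comparison of $N$ and $\tilde N$}
Put
\[
\varrho(s)=\ell+\dist(s,\{0,\pm\zeta_0\}),\qquad V(s)=(1+\zeta_0/\varrho)^{2\mu},\qquad\Xi=\ell\,(1+\zeta_0/\ell)^{2\mu}.
\]
The function $\psi$ has Lipschitz constant $1/\ell$, and it differs from the indicator function of $(-\zeta_0,\zeta_0)$ on a set of measure $\ord(\ell)$. Hence
\[
\mathrm{p.v.}\!\int\frac{\psi(s')}{s'-s}\,\dd s'=\ln\frac{\ell+|s-\zeta_0|}{\ell+|s+\zeta_0|}+\ord(1).
\]
The function $\Log(T/T_0)$ is Lipschitz, and its imaginary part is at most $2\pi\mu$ in modulus. Therefore $|\kappa_\pm|^2+|\kappa_\pm|^{-2}\le CV$.

Consider the residuals $\mathcal G=\tilde N_-J-\tilde N_+$ and $\mathcal G'=J\tilde N_+^{-1}-\tilde N_-^{-1}$. Put
\[
\mathcal J_1=J-(T_0/T)^\psi J_0,\qquad\mathcal J_2=J-(T/T_0)^\psi J_0 .
\]
The rows of $\mathcal G$ are $\kappa_-\mathbf n_1\mathcal J_1$ and $\kappa_-^{-1}\mathbf n_2\mathcal J_2$. By \eqref{schwarz}, the columns of $\mathcal G'$ are $\kappa_+^{-1}\mathcal J_1\sigma_3\mathbf n_1^*$ and $-\kappa_+\mathcal J_2\sigma_3\mathbf n_2^*$. All four vectors vanish for $|s|>\zeta_0+(K+1)\ell$. We claim that each of them, say $g$, satisfies
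\begin{equation}\label{resid}
|g|_{1/w}\le C\sqrt{Ve}\;\ell/\varrho .
\end{equation}

First, $|(\mathcal J_j)_{ab}|\le C\sqrt{w_aw_b}$ everywhere. On $\Omega$ this is \eqref{acc}, since $\psi=0$ there, and outside $\Omega$ the matrices are diagonal. This proves \eqref{resid} within distance $\ell$ of $\Omega$, where $\varrho\asymp\ell$.

At the remaining points of $(-\zeta_0,\zeta_0)$ we have $\psi=1$, $J=T^{-\sigma_3}$ and $J_0=T_0^{-\sigma_3}$. So the $j$th diagonal entry of $\mathcal J_j$ vanishes, and only the off-diagonal entries of $N_{0-}$ contribute. These satisfy
\[
w_2|n_{12-}|^2\le|\mathsf m_2|^2e,\qquad w_1|n_{21-}|^2\le|\mathsf m_1|^2e .
\]
Now \eqref{ratio} gives \eqref{resid}.

The functions $\varrho$ and $V$ vary by a bounded factor on intervals of length $\ell$. Since $\mu>0$, \eqref{local} gives
\begin{equation}\label{integral}
\int_{|s|\le\zeta_0+(K+1)\ell}Ve\,\frac\ell\varrho\,\dd s\le C\ell(\ell+\zeta_0)^{2\mu}\int_\ell^\infty\frac{\dd\varrho}{\varrho^{1+2\mu}}\le C\,\Xi .
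\end{equation}
Each row $p$ of $N-\tilde N$ satisfies $p_+=p_-J+g$, where $g$ is the corresponding row of $\mathcal G$. By \eqref{energy}, \eqref{resid} and \eqref{integral},
\[
\int|p_-|_w^2\,\dd s\le C\int|g|_{1/w}^2\,\dd s\le C\,\Xi .
\]

The additive jump of $N\tilde N^{-1}$ across $\R$ is
\[
N_-\mathcal G'=\tilde N_-\mathcal G'+(N-\tilde N)_-\,\mathcal G' .
\]
The rows of $\tilde N_-$ have $|\cdot|_w\le C\sqrt{Ve}$, so the first term has $L^1$ norm $\ord(\Xi)$ by \eqref{resid} and \eqref{integral}. The second term has $L^1$ norm $\ord(\Xi)$ by the Cauchy--Schwarz inequality. Cauchy's formula yields
\begin{equation}\label{compare}
N=(I+\ord(\Xi))\,\kappa^{\sigma_3}N_0,\qquad|\zeta|\ge\epsilon_0/2 .
\end{equation}

Finally, $1+\zeta_0/\ell\le(1+\zeta_0/R)^{3/2}$ and $1+\zeta_0/R\le1/R$. Therefore
\[
\Xi\le R\,(1+\zeta_0/R)^{3\mu-1/2}\le R+R^{3/2-3\mu}.
\]
The proposition follows from \eqref{sa} and \eqref{compare}.\qed

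\end{document}
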